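\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\wh}{\widehat}
\newcommand{\Topdeg}{\operatorname{Tr.c}}

\theoremstyle{plain}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title[Monotonicity of the topological generating degree]{A short proof of monotonicity of the topological generating degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin proved that if an extension of analytic fields is topologically algebraically generated by $n$ elements, then so is each of its subextensions. We give a short self-contained proof. An almost orthogonal basis supplies countably many generators of the subextension, and the Baire category theorem replaces them by $n$ generators. The argument also removes the finiteness assumption: the topological generating degree is monotonic for all extensions of analytic fields.
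\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recollections}
We follow the terminology of \cite{topdeg} and \cite{small}. An {\em analytic field} is a field complete with respect to a non-archimedean real valuation, which may be trivial. We write {\em t.a.} for ``topologically algebraic(ally)''. A subset $S\subseteq L$ {\em t.a. generates} an extension $L/K$ of analytic fields if $K(S)^a$ is dense in the completed algebraic closure $\wh{L^a}$. The least cardinality of such a subset is the {\em topological generating degree} $\Topdeg(L/K)$. The extension is {\em small} if this cardinal is finite, and {\em large} otherwise.

The usual transcendence degree is monotonic because algebraic dependence has the exchange property. In positive residual characteristic t.a. dependence does not have it: there are strict inclusions $\wh{K^a}\subsetneq\wh{K(x)^a}\subsetneq\wh{K(y)^a}$, see \cite{MR} and \cite[Theorem~5.2.2]{topdeg}. It remains true that among any $n+1$ elements of an extension with $n$ t.a. generators, one is t.a. over the others \cite[Theorem~3.2.1]{topdeg}. This alone does not bound the number of generators of a subextension, since there are large extensions in which any two elements are t.a. dependent \cite[\S5.3]{topdeg}. Monotonicity of $\Topdeg$ was left open in \cite[Remark~2.2.3]{topdeg} and asked about by Scholze in \cite[Question~21.4]{diamonds}. Temkin proved it for small extensions in \cite[Theorem~2.3.2]{small}.

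Temkin's proof is the only earlier one we know. It builds on the perturbation theory of \cite{topdeg} and begins with extensions having one generator. A self-similarity lemma and an analysis of immediate extensions embed the set of their algebraically closed analytic subextensions into a real interval. An induction on the number of generators then bounds the cofinality of chains of subfields, and a transfinite construction shows that subextensions are countably generated. A second induction, which uses the Baire category theorem, makes the number of generators finite.

\subsection{Main results}
We reprove Temkin's theorem in full generality as Theorem~\ref{monotonic}. For $K\subseteq F\subseteq\wh{K(t_1,\dots,t_n)^a}$ the proof has two steps.
\begin{enumerate}
\item Expand the monomials in $t_1,\dots,t_n$ in an almost orthogonal basis of the $F$-vector space $F[t_1,\dots,t_n]$. The countably many coefficients t.a. generate $F$ over $K$ (Proposition~\ref{descent}).
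\item For $y\in F$ with $|y|<1$, the tuples $x\in F^n$ with $y\in\wh{K(x)^a}$ form a dense $G_\delta$ set (Proposition~\ref{generic}).
\end{enumerate}
If $F$ is non-trivially valued, the Baire category theorem now gives one tuple $x$ that serves all the generators found in the first step. The trivially valued case reduces to the usual transcendence degree.

Both steps rest on one estimate for Taylor coefficients. There is no induction on the degree, and we use no ordinals, chains of subfields, isomorphisms between subfields, residue fields or value groups. Besides Baire's theorem and elementary field theory, we take only two textbook facts for granted: the completion of an algebraically closed valued field is algebraically closed, and a finite-dimensional normed space over an analytic field is complete.

The first step does not need the extension to be small. In \S\ref{largesec} we use this to prove monotonicity for infinite cardinals as well (Theorem~\ref{general}), and to answer \cite[Question~4.2.1(i)]{small} on chains in countably generated extensions (Corollary~\ref{chains}). To our knowledge these two results are new.

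Several ingredients are borrowed, although everything we need is proved below. The plan of first obtaining countable generation and then applying Baire's theorem comes from \cite{small}. Lemma~\ref{radius} is a standard Newton polygon computation, closely related to \cite[Lemma~3.1.6]{topdeg}. Lemma~\ref{dependence} and the idea of proving it by perturbation are due to Temkin \cite[Theorem~3.2.1]{topdeg}. Its case $n=1$ is the total ordering of subfields \cite[Theorem~5.3.9]{topdeg}, which is also used to produce generators in \cite[Remark~2.1.3]{small}. Lemma~\ref{basis} is classical, see \cite[\S\S2.6--2.7]{BGR} and \cite[Theorem~3.16]{vR}. Proposition~\ref{descent} was suggested by Poineau's theorem that a point of a Berkovich polydisc is defined over a countably generated subfield \cite{Poineau}, and by its model-theoretic counterpart, the stability of algebraically closed metric valued fields \cite{BY}.

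\section{The monotonicity theorem}

\subsection{Radii and polynomials}

\subsubsection{Conventions}
We work inside a fixed algebraically closed analytic field $\Omega$ and give $\Omega^m$ the maximum norm. For a subfield $E\subseteq\Omega$, not necessarily complete, $E^a$ is the algebraic closure of $E$ in $\Omega$, and $\wh{E^a}$ is the topological closure of $E^a$. The latter is again an algebraically closed field. Thus $S\subseteq F$ t.a. generates $F/K$ if and only if $F\subseteq\wh{K(S)^a}$. The {\em radius} of $y\in\Omega$ over $E$ is
$$r_E(y)=\inf_{c\in E^a}|y-c|.$$
It vanishes if and only if $y\in\wh{E^a}$, and in this case we say that $y$ is {\em t.a. over} $E$. Finite sets are considered countable.

\subsubsection{Taylor expansions}\label{taylorsec}
The divided derivatives of $P\in\Omega[X_1,\dots,X_m]$ are defined by $P(X+H)=\sum_\alpha\partial^\alpha P(X)H^\alpha$. One has $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}$, where $\partial_i^j$ is the $j$-th divided derivative in $X_i$. Suppose that $P\neq0$, $x\in\Omega^m$ and $r>0$ satisfy
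\begin{equation}\label{dominant}
r^{|\alpha|}\,|\partial^\alpha P(x)|\le|P(x)|\qquad\text{for all }\alpha.
\end{equation}
Then $P(x)\neq 0$, as otherwise all Taylor coefficients of $P$ at $x$ would vanish. For $0<\theta\le1$ the ultrametric inequality gives
\begin{equation}\label{variation}
|P(z)-P(x)|<\theta\,|P(x)|\qquad\text{whenever }\|z-x\|<\theta r.
\end{equation}
In particular, taking $\theta=1$, we see that $P$ has no zero $z$ with $\|z-x\|<r$.

\begin{lem}\label{radius}
Let $E\subseteq\Omega$ be a subfield, $y\in\Omega$ and $r>0$. Then $r_E(y)\ge r$ if and only if $r^j|\partial^jP(y)|\le|P(y)|$ for all $P\in E[Y]$ and all $j\ge0$.
\end{lem}
\begin{proof}
Assume that $r_E(y)\ge r$ and let $P\neq0$ have roots $c_1,\dots,c_d$, listed with multiplicity. Then $|y-c_i|\ge r$ and
$$P(y+H)=P(y)\prod_{i=1}^d\Bigl(1+\frac{H}{y-c_i}\Bigr),$$
so the coefficient of $H^j$ has absolute value at most $r^{-j}|P(y)|$. Conversely, if the inequalities hold, then by \S\ref{taylorsec} no non-zero $P\in E[Y]$ has a root $c$ with $|y-c|<r$. This says that $r_E(y)\ge r$.
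\end{proof}

\subsection{Countably many generators}

\subsubsection{Almost orthogonal bases}
We recall the non-archimedean form of the Gram--Schmidt process.

\begin{lem}\label{basis}
Let $F\subseteq\Omega$ be an analytic field and $V\subseteq\Omega$ an $F$-subspace of countable dimension. Then $V$ has a basis $e_1,e_2,\dots$ such that all finite sums with $a_j\in F$ satisfy
\begin{equation}\label{orthogonal}
\Bigl|\sum_ja_je_j\Bigr|\ge\frac12\max_j|a_je_j|.
\end{equation}
\end{lem}
\begin{proof}
Take any basis $v_1,v_2,\dots$, let $V_j$ be the span of $v_1,\dots,v_j$, and fix $\theta_j\in(0,1)$ with $\prod_j\theta_j\ge\frac12$. Since $V_{j-1}$ is complete, the distance $\delta_j$ from $v_j$ to $V_{j-1}$ is positive. Choose $e_j\in v_j+V_{j-1}$ with $\theta_j|e_j|\le\delta_j$. For $v\in V_{j-1}$ and $a\in F$ we have $|v+ae_j|\ge|a|\delta_j\ge\theta_j|ae_j|$. As $|v|\le\max(|v+ae_j|,|ae_j|)$, it follows that $|v+ae_j|\ge\theta_j\max(|v|,|ae_j|)$. Iterating this inequality gives \eqref{orthogonal}.
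\end{proof}

\subsubsection{Descent of approximations}
If an element of $F$ can be approximated using parameters outside $F$, then it can be approximated almost as well using countably many parameters in $F$, which do not depend on the element.

\begin{prop}\label{descent}
Let $K\subseteq F\subseteq\Omega$ be analytic fields and $t\in\Omega^n$. There is a countable set $A\subseteq F$ such that
$$r_{K(A)}(y)\le2\,r_{K(t)}(y)\qquad\text{for all }y\in F.$$
In particular, if $F\subseteq\wh{K(t)^a}$, then $A$ t.a. generates $F/K$.
\end{prop}
\begin{proof}
Let $e_1,e_2,\dots$ be a basis of $F[t]\subseteq\Omega$ given by Lemma~\ref{basis}. Let $A\subseteq F$ consist of the coordinates of all monomials $t^\alpha$ in this basis, and put $E=K(A)$. Then $A$ is countable and $K[t]\subseteq\sum_jEe_j$.

Suppose that the inequality fails for some $y\in F$, and put $r=r_E(y)$. Then $r>0$ and there is $z\in K(t)^a$ with $|z-y|<r/2$. Choose a non-zero $P\in K[t][Y]$ with $P(z)=0$. Expanding its coefficients, write $P=\sum_{j\in J}e_jP_j$, where $J$ is finite and non-empty and $0\ne P_j\in E[Y]$. By Lemma~\ref{radius} and \eqref{variation} we have $|P_j(y)-P_j(z)|<\frac12|P_j(y)|$ for all $j\in J$. Since $P(z)=0$, this yields
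$$\Bigl|\sum_{j\in J}e_jP_j(y)\Bigr|=\Bigl|\sum_{j\in J}e_j\bigl(P_j(y)-P_j(z)\bigr)\Bigr|<\frac12\max_{j\in J}|e_jP_j(y)|.$$
But all $P_j(y)$ lie in $F$, so this contradicts \eqref{orthogonal}.
\end{proof}

\subsection{Finitely many generators}

\subsubsection{Dependence}
The following lemma replaces the exchange property.

\begin{lem}\label{dependence}
Let $E\subseteq\Omega$ be a subfield, $t\in\Omega^n$ and $x_0,\dots,x_n\in\wh{E(t)^a}$. Then some $x_i$ is t.a. over $E_i=E(x_l:l\neq i)$.
\end{lem}
\begin{proof}
Otherwise $r=\min_ir_{E_i}(x_i)$ is positive. Put $x=(x_0,\dots,x_n)$. Lemma~\ref{radius}, applied over $E_i$, shows that $r^j|\partial_i^jQ(x)|\le|Q(x)|$ for all $Q\in E[X_0,\dots,X_n]$ and all $i,j$. Using this for each variable in turn, we find that \eqref{dominant} holds for every $P\in E[X_0,\dots,X_n]$. By \S\ref{taylorsec}, the coordinates of any $z\in\Omega^{n+1}$ with $\|z-x\|<r$ are therefore algebraically independent over $E$. However, these $n+1$ coordinates can be chosen in $E(t)^a$, which has transcendence degree at most $n$ over $E$.
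\end{proof}

\subsubsection{Generic tuples}
Next we show that a given element is t.a. over the field generated by a generic $n$-tuple.

\begin{prop}\label{generic}
Let $t\in\Omega^n$, let $K\subseteq F\subseteq\wh{K(t)^a}$ be analytic fields, and let $y\in F$ satisfy $|y|<1$. Then
$$G_y=\bigl\{x\in F^n: y\in\wh{K(x)^a}\bigr\}$$
is a dense $G_\delta$ subset of $F^n$.
\end{prop}
\begin{proof}
The complement of $G_y$ is the union of the sets $Z_r=\{x\in F^n:r_{K(x)}(y)\ge r\}$ over rational $r>0$. Clearing denominators in Lemma~\ref{radius}, we see that $Z_r$ is defined by the inequalities
$$r^j|\partial_Y^jP(x,y)|\le|P(x,y)|,\qquad P\in K[X_1,\dots,X_n,Y],\quad j\ge0.$$
So each $Z_r$ is closed, and $G_y$ is a $G_\delta$ set.

To prove density, let $x\in F^n\setminus G_y$. By Lemma~\ref{dependence}, one of $x_1,\dots,x_n,y$ is t.a. over the field generated over $K$ by the others, and it is not $y$. After renumbering, $x_1\in\wh{E(y)^a}$, where $E=K(x_2,\dots,x_n)$. Let $N\ge1$ and $u=x_1+y^N$. Both $x_1$ and $u$ lie in $\wh{E(y)^a}$, so Lemma~\ref{dependence}, now with the single generator $y$ over $E$, gives
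$$u\in\wh{E(x_1)^a}\qquad\text{or}\qquad x_1\in\wh{E(u)^a}.$$
Hence one of these two algebraically closed fields contains $u-x_1=y^N$, and thus contains $y$. It is not the first one, because $x\notin G_y$. Therefore $(x_1+y^N,x_2,\dots,x_n)\in G_y$ for every $N\ge 1$, and these points converge to $x$.
\end{proof}

\subsection{Monotonicity for small extensions}

\subsubsection{The main theorem}
It remains to combine the two propositions.

\begin{theor}[Temkin]\label{monotonic}
If $K\subseteq E\subseteq F\subseteq L$ are analytic fields and $L/K$ is small, then $\Topdeg(F/E)\le\Topdeg(L/K)$. In particular, $F/E$ is small.
\end{theor}
\begin{proof}
Put $n=\Topdeg(L/K)$ and $\Omega=\wh{L^a}$, so that $\Omega=\wh{K(t)^a}$ for some $t\in L^n$. A set that t.a. generates $F/K$ also t.a. generates $F/E$, so it suffices to show that $\Topdeg(F/K)\le n$.

If $F$ is trivially valued, then $F^a$ is discrete, so t.a. dependence between elements of $F$ is algebraic dependence. By Lemma~\ref{dependence}, a transcendence basis of $F/K$ has at most $n$ elements, and we are done.

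Otherwise fix $\pi\in F$ with $0<|\pi|<1$. By Proposition~\ref{descent}, a countable set $A\subseteq F$ t.a. generates $F/K$. After multiplying its elements by suitable powers of $\pi$ and adjoining $\pi$ to it, we may assume that $|y|<1$ for all $y\in A$. The metric space $F^n$ is complete, so Proposition~\ref{generic} and the Baire category theorem provide a point $x\in\bigcap_{y\in A}G_y$. Then $A\subseteq\wh{K(x)^a}$, and hence $F\subseteq\wh{K(A)^a}\subseteq\wh{K(x)^a}$.
\end{proof}

\begin{rem}
When $F$ is non-trivially valued, the proof gives more: the $n$-tuples that t.a. generate $F/K$ form the dense $G_\delta$ subset $\bigcap_{y\in A}G_y$ of $F^n$.
\end{rem}

\section{Large extensions}\label{largesec}

\subsection{Monotonicity in general}
For infinite cardinals Proposition~\ref{descent} suffices by itself.

\begin{theor}\label{general}
The inequality $\Topdeg(F/E)\le\Topdeg(L/K)$ holds for every tower $K\subseteq E\subseteq F\subseteq L$ of analytic fields.
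\end{theor}
\begin{proof}
By Theorem~\ref{monotonic} we may assume that $\kappa=\Topdeg(L/K)$ is infinite. Put $\Omega=\wh{L^a}$ and let $T$ be a t.a. generating set of $L/K$ of cardinality $\kappa$. For each finite $S\subset T$, Proposition~\ref{descent} gives a countable set $A_S\subseteq F$ with $r_{K(A_S)}\le2r_{K(S)}$ on $F$. The union $A$ of these sets has cardinality at most $\kappa$. Since $K(T)^a$ is the union of the fields $K(S)^a$, every $y\in F$ satisfies
$$r_{K(A)}(y)\le2\inf_Sr_{K(S)}(y)=2\,r_{K(T)}(y)=0.$$
Thus $A$ t.a. generates $F/K$, and hence also $F/E$.
\end{proof}

\subsection{Chains of subfields}
The bound on cofinality, which in \cite{small} is a step towards monotonicity, now follows from it. For small extensions the next statement is \cite[Theorem~2.2.6]{small}. For $\Topdeg(L/K)=\aleph_0$ it rules out chains of uncountable cofinality, which answers \cite[Question~4.2.1(i)]{small}.

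\begin{cor}\label{chains}
Let $L/K$ be an extension of analytic fields and $\kappa=\max(\aleph_0,\Topdeg(L/K))$. Then every chain $\{F_i\}$ of algebraically closed analytic fields between $K$ and $L$ has cofinality at most $\kappa$.
\end{cor}
\begin{proof}
Suppose that the cofinality exceeds $\kappa$. Then every subset of $F=\bigcup_iF_i$ of cardinality at most $\kappa$ lies in a single $F_i$. Applying this to Cauchy sequences shows that $F$ is complete. By Theorem~\ref{general}, $F/K$ has a t.a. generating set of cardinality at most $\kappa$, and this set also lies in some $F_i$. As $F_i$ is complete and algebraically closed, $F_i=F$. So the chain has a largest element, a contradiction.
\end{proof}

\end{document}
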